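\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Lipschitz transport onto $1/d$-concave densities]{A sharp tail criterion for Lipschitz optimal transport onto $1/d$-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monotone transport from $V^{-d}$ to $W^{-d}$ in $\R^d$ when $V^{1/q}$ is Lipschitz for some $q>1$ and $W$ is an arbitrary convex function. We show that this map is globally Lipschitz as soon as the target gives mass $O(R^{-d(q-1)})$ to the complement of $B_R$. For power-like $V$ the condition is also necessary, and our explicit bound is linear in $d$, which is the optimal order. This removes both Hessian assumptions from a theorem of Carlier, Figalli and Santambrogio. When both densities are power-like, we also find the exact order of every eigenvalue of the Jacobian matrix, without convexity and for all exponents.
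\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=f\,dx$ and $\nu=g\,dy$ be measures on $\R^d$ with the same finite, positive mass. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a $\mu$-a.e.\ unique map $T=\nabla\varphi$, with $\varphi$ convex, such that $T_\#\mu=\nu$. It is called the monotone transport, and it is optimal for the quadratic cost when the second moments are finite. We write
\[ f=V^{-d},\qquad g=W^{-d},\qquad V:\R^d\to(0,\infty),\quad W:\R^d\to(0,\infty], \]
and call $g$ $1/d$-concave if $W$ is convex. The Monge--Amp\`ere equation for $\varphi$ then reads
\begin{equation}\label{MA}
(\det D^2\varphi)^{1/d}=\frac{W\circ\nabla\varphi}{V}.
\end{equation}
Local regularity is well understood, and we shall use it in the following form \cite[Theorem 1.1]{CEF}. Let $f$ be positive and $C^{k,\beta}_{\rm loc}$ on $\R^d$, with $k\ge0$ and $0<\beta<1$. Let $\Omega$ be $\R^d$ or a bounded open convex set, and let $g$ be the restriction to $\Omega$ of a function which is positive and $C^{k,\beta}_{\rm loc}$ near $\overline\Omega$. Then $T$ is a $C^{k+1,\beta}_{\rm loc}$ diffeomorphism from $\R^d$ onto $\Omega$.

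Global bounds begin with Caffarelli's contraction theorem \cite{Caf00}, where the target is uniformly log-concave. Carlier, Figalli and Santambrogio \cite[Theorem 1.2]{CFS} found a counterpart for heavy tails. Set $\la x\ra=\sqrt{1+|x|^2}$, and let $\lesssim$, $\gtrsim$, $\sim$ denote comparisons up to positive constants. They proved that $T$ is Lipschitz if $V,W\in C^{1,1}_{\rm loc}$ satisfy, for some $p\ge q>1$,
\begin{gather}
D^2V\lesssim\la\cdot\ra^{q-2}\,\id,\qquad D^2W\gtrsim\la\cdot\ra^{p-2}\,\id,\label{H1}\\
V\gtrsim\la\cdot\ra^q,\qquad 1+|\nabla V|\sim\la\cdot\ra^{q-1},\qquad |\nabla W|\lesssim\la\cdot\ra^{p-1}.\label{H2}
\end{gather}
Fathi \cite{Fathi} extended the growth estimates of \cite{CFS}. For negative powers of a semiconcave and of a uniformly convex function, Ammari and Figalli \cite{AF} obtained dimension-free Lipschitz bounds, and Ruan \cite{Ruan} obtained sharp ones, which for $p=q=2$ do not require \eqref{H2}. Each of these Lipschitz bounds needs a quantitative strict convexity of the target potential. For log-concave targets, a bounded support can replace it, as shown by Kolesnikov \cite{Kol} and, with a dimension-free constant, by Gw\'o\'zd\'z \cite{G1}.

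Our main result is that plain convexity of $W$ suffices, with no restriction on the support, provided the tails are compatible. Let $\omega_d=|B_1|$.

\begin{thm}\label{main}
Let $q>1$. Assume that $V^{1/q}$ is $L$-Lipschitz, that $W$ is convex, and that for some $B>0$
\begin{equation}\label{tail}
\nu(\{|y|\ge R\})\le\omega_d\,(BR^{1-q})^d\qquad\forall\,R>0.
\end{equation}
Set $A:=\operatorname{ess\,sup}|x||\nabla V(x)|/V(x)\in(1,\infty]$. Then the monotone transport $T$ from $V^{-d}$ to $W^{-d}$ is globally Lipschitz, and
\begin{equation}\label{bound}
\Lip T\le C_q\,d\,\min\{A,d\}\,(BL^q)^{\frac1{q-1}},\qquad C_q=10^{10}q^{3/2}16^{\frac q{q-1}}.
\end{equation}
This is sharp in the following two respects.
\begin{itemize}
\item[(a)] If $V\gtrsim\la\cdot\ra^q$, then \eqref{tail}, for some $B$, is necessary for the existence of any map of at most linear growth transporting $\mu$ to $\nu$.
\item[(b)] Let $V=(1+|x|)^q$, so that $L=1$ and $A=q$. For each $d>2/(q-1)$ there is a convex $W$ satisfying \eqref{tail} with $B=q/(q-1)$ for which $\Lip T\ge\frac{(q-1)^2}{6(q+1)}\,d$.
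\end{itemize}
\end{thm}

Here $A>1$ because $V^{-d}$ is integrable. For a source as in \eqref{H2}, the theorem says that the monotone transport onto a $1/d$-concave density is Lipschitz if and only if $\nu(\{|y|\ge R\})=O(R^{-d(q-1)})$. For such sources $A<\infty$, and by (b) the linear dependence on $d$ cannot be improved, in contrast with the uniformly convex case. When $A=\infty$ our bound has order $d^2$, and we do not know whether order $d$ holds there too.

Condition \eqref{tail} holds if $W\gtrsim|y|^q$ for large $|y|$. Thus, for convex $W$, the assumptions that give linear growth in \cite[Theorem 1.1]{CFS} already give a Lipschitz map. Also, a positive convex function with an integrable negative power grows at least linearly, so we obtain the following statement: \emph{if $n>d$, $f^{-1/n}$ is Lipschitz and $g^{-1/n}$ is convex, then $T$ is Lipschitz.} This covers the transport from any Student distribution onto any log-concave density.

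When $W$ is power-like as well, convexity can be dropped and the conclusion strengthened, although the constant is no longer explicit.

\begin{thm}\label{twosided}
Let $p,q>1$, and let $V,W$ be locally Lipschitz with $V\sim\la\cdot\ra^q$, $W\sim\la\cdot\ra^p$, $|\nabla V|\lesssim\la\cdot\ra^{q-1}$ and $|\nabla W|\lesssim\la\cdot\ra^{p-1}$. Then, for some $C>0$,
\[ C^{-1}\la x\ra^{\frac{q-p}{p-1}}\,\id\le DT(x)\le C\la x\ra^{\frac{q-p}{p-1}}\,\id\qquad\forall\,x\in\R^d. \]
\end{thm}

The assumptions of each theorem follow from \eqref{H1}--\eqref{H2}. Section \ref{sec2} contains the pointwise bounds on $T$. Section \ref{sec3} turns them into bounds on $DT$ and proves both theorems.

\section{Pointwise estimates for $T$}\label{sec2}

\subsection{Growth}
We begin with the monotonicity argument of Colombo and Fathi \cite{CoF,Fathi}.

\begin{lem}\label{growth}
Let $p,q>1$. Assume that $T$ is continuous, that $V\le r^q$ with $r>0$ $1$-Lipschitz, and that $\nu(\{|y|\ge R\})\le\omega_d(BR^{1-p})^d$ for all $R>0$. Then $|T|\le3(4^qBr^{q-1})^{1/(p-1)}$.
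\end{lem}

\begin{proof}
Let $y=T(x)\ne0$ and $r=r(x)$. If $x'\in B_r(x+2ry/|y|)$, then
\[ T(x')\cdot(x'-x)\ge y\cdot(x'-x)\ge r|y|,\qquad |x'-x|\le3r, \]
so $|T(x')|\ge|y|/3$. Since $V\le(4r)^q$ on this ball, comparing masses gives $4^{-q}r^{1-q}\le B(|y|/3)^{1-p}$.
\end{proof}

\subsection{Regularization and normalization}\label{reg}
We claim that it suffices to prove \eqref{bound} when $V$ is smooth and $g=W^{-d}\mathbf 1_\Omega$, where $\Omega$ is bounded, open and convex, and $W$ is smooth, positive and convex near $\overline\Omega$.

Multiplying $V$ and $W$ by the same constant changes neither $T$, $A$ nor $BL^q$. So let $V=r^q$ with $r$ $1$-Lipschitz. Then
\begin{equation}\label{ball}
\mu(B_{r(x)}(x))\ge\omega_d\big(2^{-q}r(x)^{1-q}\big)^d,
\end{equation}
and in particular $\inf r>0$. Let $r_k$ be a mollification of $r$ at scale $1/k$. It is $1$-Lipschitz, $|r_k-r|\le1/k$, and $|x||\nabla r_k|\le(A/q)r_k+1/k$. Hence the constant $A_k$ of $V_k=r_k^q$ is at most $A+o(1)$.

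Next, exhaust the interior of $\{W<\infty\}$ by relatively compact open convex sets $\Omega_k$. Mollify $W$ so finely that the relative error on $\overline\Omega_k$ is at most $1/k$, restrict to $\Omega_k$, and multiply by a constant tending to $1$ to match the masses. The new densities converge in $L^1$ to $f$ and $g$, and \eqref{tail} holds with constants $B_k\to B$. If the corresponding maps $T_k$ satisfy \eqref{bound}, then by Lemma \ref{growth} a subsequence converges locally uniformly. The limit is the gradient of a convex function and transports $\mu$ to $\nu$, so it is $T$. This proves the claim.

Dilating $\nu$ by $\kappa$ multiplies $T$ by $\kappa$ and $B$ by $\kappa^{q-1}$. Replacing $(V,W)$ by $t^{-q}(V(t\,\cdot),W(t\,\cdot))$ preserves $L$, $A$, $B$ and $\Lip T$. Until the end of Section \ref{linear}, we therefore work with regularized data and assume
\begin{equation}\label{norm}
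V=r^q,\qquad\Lip r\le1,\qquad r(0)=1,\qquad B=16^{-q}.
\end{equation}
Then $T:\R^d\to\Omega$ is a smooth diffeomorphism, and Lemma \ref{growth} gives
\begin{equation}\label{Tr}
|T(x)|\le r(x)\le1+|x|.
\end{equation}
We set $n:=qd$ and, for $z\in\overline\Omega$,
\[ D_z(x):=\varphi(x)+\varphi^*(z)-z\cdot x\in[0,\infty], \]
where $\varphi^*$ is the Legendre transform. Thus $D_z(x)=0$ exactly when $z=T(x)$. Fix $z_0\in\Omega$ and put $u:=D_{z_0}$. Since $\varphi^*$ is bounded near $z_0$, we have $1+u\gtrsim\la\cdot\ra$. We shall subtract $\eps u$ from various functions to make them attain a maximum. The constants in $O(\eps)$ may depend on the regularized data, but not on $\eps$ or on the maximum point.

\subsection{A weight controlling $T$}
The next construction replaces $r^2$ by a weight that behaves well under the linearization of \eqref{MA}. For $t\ge\min_{\overline\Omega}W$ and $y\in\overline\Omega$, let
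\[ K_t:=\{z\in\overline\Omega:W(z)\le t\},\qquad\rho(t):=\max_{z\in K_t}|z|,\qquad N(y):=\rho(2W(y)). \]
Then $N(y)\ge|y|$, and $N$ lies between two positive constants. It is lower semicontinuous, because the support function of $K_t$ in each direction is concave in $t$, hence continuous for $t>\min W$.

\begin{lem}\label{lemN}
If $y,z\in\overline\Omega$ and $W(z)\le W(y)$, then $|y|\,W(z)/W(y)\le2N(z)$. Moreover,
\begin{equation}\label{tailN}
\nu(\{N\ge R\})\le8^d\,\nu(\{|y|\ge R/2\})\qquad\forall\,R>0.
\end{equation}
\end{lem}

\begin{proof}
Let $s=W(z)/W(y)$. By convexity $W(z+s(y-z))\le2W(z)$, so $s|y|\le N(z)+|z|\le2N(z)$.

Suppose that $\rho(t)\ge R$, and pick $y_t\in K_t$ of norm $\rho(t)$. The set $\frac34y_t+\frac14K_t$ is contained in $K_t\setminus B_{R/2}$, so $|K_t|\le4^d|K_t\setminus B_{R/2}|$. Now $W(y)^{-d}=2^dd\int_{2W(y)}^\infty t^{-d-1}dt$. If $N(y)\ge R$ and $t\ge2W(y)$, then $y\in K_t$ and $\rho(t)\ge R$. By Fubini's theorem,
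\[ \nu(\{N\ge R\})\le2^dd\int_{\{\rho\ge R\}}\frac{|K_t|}{t^{d+1}}\,dt\le8^dd\int_0^\infty\frac{|K_t\setminus B_{R/2}|}{t^{d+1}}\,dt=8^d\nu(\R^d\setminus B_{R/2}).\qedhere \]
\end{proof}

Our weight is
\begin{equation}\label{defsigma}
\sigma(x):=\min_{z\in\overline\Omega}\big\{D_z(x)+d\,N(z)^2\big\}.
\end{equation}
It is Lipschitz because $\Omega$ is bounded. Since $z=T(x)$ is admissible, it lies between two positive constants.

\begin{lem}\label{lemsigma}
Let $z$ be a minimizer in \eqref{defsigma} and $y=T(x)$. Then
\[ W(z)\le W(y),\qquad\frac{|y|^2}{16n}\le\sigma(x)\le3d\,r(x)^2,\qquad|y-z|\le5\sqrt{n\sigma(x)}. \]
Furthermore, $\sqrt\sigma$ is $\frac52\sqrt n$-Lipschitz.
\end{lem}

\begin{proof}
We have $D_z(x)+dN(z)^2\le dN(y)^2$. If $W(z)>W(y)$, then $N(z)\ge N(y)$, so $D_z(x)=0$ and $z=y$, which is absurd.

Let $r=r(x)$. By \eqref{tailN}, \eqref{norm} and \eqref{ball},
\[ \nu(\{N\ge r\})\le\omega_d(2^{2-3q}r^{1-q})^d<\mu(B_r(x)). \]
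Hence some $x'\in B_r(x)$ has an image $y'=T(x')$ with $|y'|\le N(y')<r$. By convexity and \eqref{Tr}, $D_{y'}(x)\le(y-y')\cdot(x-x')\le2r^2$. Therefore $\sigma(x)\le(2+d)r^2\le3dr^2$.

For the lower bound we adapt the estimate of $|\nabla\varphi|^2/\varphi$ in \cite[Section 2.1]{CFS}. Consider the operator
\[ \mathcal Lv:=\operatorname{tr}\big((D^2\varphi)^{-1}D^2v\big)-d\,\frac{\nabla W(T)}{W(T)}\cdot\nabla v. \]
Differentiating \eqref{MA} gives $\mathcal L\varphi_k=-dV_k/V$. By \eqref{Tr} and the convexity of $W$,
\begin{gather*}
\mathcal L|T|^2=2\Delta\varphi-2d\,\frac{T\cdot\nabla V}V\ge2\Delta\varphi-2n,\\
\mathcal LD_z=d-d\,\frac{\nabla W(T)\cdot(T-z)}{W(T)}\le d\,\frac{W(z)}{W(T)}.
\end{gather*}
Suppose that $|T|^2>16n\sigma$ somewhere. For small $\eps$, the function $|T|^2-16n\sigma-\eps u$ has a positive maximum at some $x$. With $y,z$ associated with this $x$, the smooth function $|T|^2-16nD_z-\eps u$ is also maximal at $x$. From $|y|^2>16ndN(z)^2$ we see that $|y|$ is bounded away from $0$ and that $|z|\le N(z)\le|y|/(4d)$. Lemma \ref{lemN} then yields $\mathcal LD_z(x)\le1/2$. The first-order condition is $2D^2\varphi(x)\,y=16n(y-z)+O(\eps)$, whence $2\Delta\varphi(x)\ge12n-O(\eps)$. The second-order condition now gives
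\[ 0\ge12n-2n-8n-O(\eps), \]
a contradiction. Thus $|T|^2\le16n\sigma$.

Finally, $|z|\le N(z)\le\sqrt{\sigma(x)}$ gives the bound on $|y-z|$. The last assertion follows because $\nabla\sigma(x)=y-z$ wherever $\sigma$ is differentiable.
\end{proof}

\section{Estimates for the derivative of $T$}\label{sec3}

\subsection{Asymmetric incremental ratios}
Fix a unit vector $e$. For $x\in\R^d$ and $a,b>0$, set
\begin{gather*}
x_+=x+ae,\qquad x_-=x-be,\qquad\ell=a+b,\qquad\lambda=b/\ell,\\
y_\pm=T(x_\pm),\qquad w=y_+-y_-.
\end{gather*}
For any function $h$, write $\overline h:=\lambda h(x_+)+(1-\lambda)h(x_-)$. We shall bound
\[ \Psi(x,a,b):=\overline\varphi-\varphi(x) \]
by $Mab$ for a suitable $M$. Letting $a=b\to0$, this gives $\partial_{ee}\varphi\le2M$. By convexity,
\begin{equation}\label{trivial}
0\le\Psi\le\frac{ab}\ell\,|w|\le\min\{a,b\}\operatorname{diam}\Omega.
\end{equation}
Consequently, an inequality $\Psi-\frac M2ab\ge\delta>0$ implies $M\ell\le2|w|$, and confines $(a,b)$ to a compact subset of $(0,\infty)^2$ independent of $x$.

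The idea is to compare $\Psi/(ab)$ with a quantity that decreases with $\ell$. At a contact point, $\varphi$ is then more curved at the middle point than on average at the endpoints. This gain takes the place of the strict convexity of $W$. Using second variations in the increment is in the spirit of Ishii and Lions \cite{IL}. For Brenier potentials it was done, with a two-point quantity and a penalization like our $\eps u$, by Gw\'o\'zd\'z \cite{G1}; see also \cite{G2} for log-Lipschitz perturbations of a Gaussian. The further difficulty here is that the relevant length scale depends on the point and is unbounded.

The following lemma limits the possible gain. As in \cite{CFS}, it rests on the concavity of $\det^{1/d}$.

\begin{lem}\label{gain}
Let $X\in\R^d$, $k,\gamma>0$ and $Q=kD^2\varphi(X)$. Assume that $\overline{D^2\varphi}\le Q$ and that $\la\overline{D^2\varphi}\,v,v\ra\le(1-\gamma)\la Qv,v\ra$ for some $v\ne0$. Then
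\[ \frac\gamma d\le\log k+\log\frac{\max V(x_\pm)}{V(X)}+\log\frac{W(T(X))}{\overline{W\circ T}}. \]
\end{lem}

\begin{proof}
The eigenvalues of $Q^{-1/2}\overline{D^2\varphi}\,Q^{-1/2}$ lie in $(0,1]$, and the smallest is at most $1-\gamma\le\exp(-\gamma)$. By \eqref{MA} and concavity,
\[ \frac{\overline{W\circ T}}{\max V(x_\pm)}\le\big(\det\overline{D^2\varphi}\big)^{1/d}\le k\exp(-\gamma/d)\,\frac{W(T(X))}{V(X)}.\qedhere \]
\end{proof}

\subsection{A bound of order $d^2$}

\begin{thm}\label{quad}
In the setting of Section \ref{reg}, $\Psi\le Mab$ with $M=10^3q^{3/2}d^2$.
\end{thm}

\begin{proof}
Note that $M=10^3n^{3/2}d^{1/2}\ge100n$. Let
\[ m(\ell,s):=M\Big(1+\frac{\sqrt s}{\sqrt s+K\ell}\Big),\qquad K:=\frac M{20\sqrt n}. \]
This function takes values in $[M,2M]$ and is increasing and concave in $s$. We show that $\Psi\le\frac12ab\,m(\ell,\sigma(x))$. If not, by \eqref{trivial}, for small $\eps$ the function
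\[ \Psi(x,a,b)-\tfrac12ab\,m(\ell,\sigma(x))-\eps u(x) \]
has a positive maximum at some $(x,a,b)$, with $(a,b)$ in a compact subset of $(0,\infty)^2$ independent of $\eps$. From now on $\sigma$ and $m$ denote the values at this point, $y=T(x)$, and $z$ is a minimizer in \eqref{defsigma}.

\smallskip\noindent$\bullet$ \textbf{The increment is small.}
By \eqref{trivial} and Lemma \ref{lemsigma},
\[ \tfrac12M\ell\le|y_+|+|y_-|\le8\sqrt{n\sigma}+10n\ell. \]
Hence $\ell\le20\sqrt{n\sigma}/M$, that is, $t:=K\ell/\sqrt\sigma\le1$. Put
\[ G:=-\ell\,\partial_\ell m=2\sigma\,\partial_sm=\frac{Mt}{(1+t)^2},\qquad\theta:=\frac G{4\sigma},\qquad\gamma:=\frac G{4M}\ge\frac t{16}. \]
Since $\sigma$ is bounded above, $\gamma$ stays away from $0$ as $\eps\to0$.

\smallskip\noindent$\bullet$ \textbf{Optimality conditions.}
Multiplying $a$ and $b$ by a common factor, we find
\begin{equation}\label{we}
w\cdot e/\ell=m-G/2.
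\end{equation}
We have $\sigma(x')-\sigma(x)\le D_z(x')-D_z(x)$ for all $x'$. By the monotonicity and concavity of $m(\ell,\cdot)$, the smooth function
\[ \Psi(x',a',b')-a'b'\Big[\frac m2+\theta\big(D_z(x')-D_z(x)\big)\Big]-\eps u(x'),\qquad a'+b'=\ell, \]
is also maximal at $(x,a,b)$. Let $k=1+\theta ab+\eps$ and $Q=kD^2\varphi(x)$. Varying $x'$ alone gives
\[ ky=\overline T+\theta ab\,z+\eps z_0,\qquad\overline{D^2\varphi}\le Q. \]
Since $W$ is convex and $W(z)\le W(y)$, the first relation implies
\begin{equation}\label{Wbar}
W(y)\le(1+O(\eps))\,\overline{W\circ T}.
\end{equation}
The second variation along $(x,a+s,b-s)$, which moves only the endpoints, gives with \eqref{we}
\[ \la\overline{D^2\varphi}\,e,e\ra\le2w\cdot e/\ell-m=m-G. \]
The second variation along $(x+se,a-s,b+s)$, which moves only the middle point, gives
\[ \la Qe,e\ra\ge m-2(a-b)\theta\,(y-z)\cdot e\ge m-\frac52G\ell\sqrt{\frac n\sigma}\ge m-\frac G2. \]
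As $m\le2M$, we conclude that $\la\overline{D^2\varphi}\,e,e\ra\le(1-\gamma)\la Qe,e\ra$.

\smallskip\noindent$\bullet$ \textbf{Conclusion.}
Lemma \ref{gain} with $X=x$, together with \eqref{Wbar} and $\Lip r\le1$, yields
\[ \gamma\le d\,\theta ab+\frac{n\ell}{r(x)}+O(\eps). \]
On the other hand, using $\sigma\le3d\,r(x)^2$ in the second estimate,
\[ d\,\theta ab\le\frac{dG\ell^2}{16\sigma}\le\frac{100nd}M\gamma\le\frac\gamma{10},\qquad
\frac{n\ell}{r(x)}\le\frac{n\sqrt{3d}\,t}K\le\frac{320\sqrt3}{10^3}\gamma\le\frac{6\gamma}{10}. \]
So $\gamma=O(\eps)$, a contradiction.
\end{proof}

\subsection{A bound of order $Ad$}\label{linear}
To gain a factor $d$, we discard the weight $\sigma$ and instead dilate the middle point. The optimal dilation will detect the local length scale.

\begin{thm}\label{lin}
In the setting of Section \ref{reg}, assume $A<\infty$ and let $A_1=q+2A$. Then $\Psi\le Mab$ with $M=10^9A_1d$.
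\end{thm}

\begin{proof}
Since $1+|x|\le r(x)+2|x|$, we have
\begin{equation}\label{logV}
(1+|x|)\,|\nabla\log V(x)|\le A_1.
\end{equation}
Normalize $\varphi(0)=-1/2$. By \eqref{Tr}, $-\frac12-|x|\le\varphi(x)\le|x|^2$, and so
\begin{equation}\label{star}
\varphi^*(y)\ge|y|^2/4,\qquad\varphi^*(T(x))\le(1+|x|)^2.
\end{equation}
With $c=10^{-4}$, define the following functions of $\lambda$:
\[ P=\lambda(1-\lambda)=\frac{ab}{\ell^2},\qquad\eta=1-2\lambda,\qquad H=P(1+c\eta^2). \]
We introduce a new variable $\Theta\in[0,2/M]$ and set
\[ \chi=\frac14\Big(\frac{M\Theta}2\Big)^{1/3},\qquad E=M\ell^2H\chi\le\frac M2ab,\qquad X=\frac x{1-\Theta},\qquad\psi=\varphi+\eps u. \]
Consider
\[ \mathcal F(x,a,b,\Theta):=\overline\varphi-(1-\Theta)\psi(X)-Mab+E. \]
By convexity and $\varphi(0)<0$, we have $(1-\Theta)\varphi(X)\ge\varphi(x)$. Hence $\mathcal F\le\Psi-\frac M2ab-\frac\eps2u(X)$.

Suppose that $\Psi>Mab$ somewhere. Testing with $\Theta=0$ and using \eqref{trivial}, we see that for small $\eps$ the function $\mathcal F$ has a positive maximum. At a maximum point, $(a,b)$ lies in a compact subset of $(0,\infty)^2$ independent of $\eps$, and $\eps|X|$ is bounded. Also $\Theta>0$, since $\chi$ has infinite slope at $0$. Replacing $(e,a,b)$ by $(-e,b,a)$ if needed, we assume $\lambda\le1/2$.

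\smallskip\noindent$\bullet$ \textbf{First variations.}
Let $S:=X\cdot\nabla\psi(X)-\psi(X)$. We vary $x$, then multiply $a$ and $b$ by a common factor, then vary $\Theta$. This gives
\begin{equation}\label{first}
\overline T=\nabla\psi(X),\qquad\ell\,w\cdot e=2M\ell^2-\frac{2E}P,\qquad3\Theta S\le E,
\end{equation}
with equality in the last relation if $\Theta<2/M$. In particular $M\ell\le w\cdot e\le2M\ell$, and \eqref{Wbar} holds with $y=T(X)$.

Put $S_\pm:=X\cdot y_\pm-\psi(X)$, so that $S=\lambda S_++(1-\lambda)S_-$. Since $\mathcal F>0$, we have $(1-\Theta)S_\pm\ge x\cdot y_\pm-\overline\varphi$. The slope $\tau=(\varphi(x_+)-\varphi(x_-))/\ell$ lies between $y_-\cdot e$ and $y_+\cdot e$, and
\[ x\cdot y_+-\overline\varphi=\varphi^*(y_+)-a(y_+\cdot e-\tau),\qquad x\cdot y_--\overline\varphi=\varphi^*(y_-)-b(\tau-y_-\cdot e). \]
By \eqref{star},
\begin{equation}\label{Spm}
(1-\Theta)S_+\ge\tfrac14|y_+|^2-2Ma\ell,\qquad(1-\Theta)S_-\ge\tfrac14|y_-|^2-2Mb\ell.
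\end{equation}
We average these inequalities and use $\overline{|T|^2}\ge P|w|^2\ge M^2ab$ to get
\[ S\ge(M^2/4-4M)ab\ge M^2ab/8. \]
Thus $\Theta\le4/(3M)$ by \eqref{first}, and therefore $3\Theta S=E$. As $\ell\le2a$, \eqref{Spm} also gives $S_-\ge-8Mab\ge-64S/M$. Hence $s:=w\cdot X/S$ satisfies
\begin{equation}\label{sbound}
\lambda s=1-\frac{S_-}S\le1+\frac{64}M,\qquad\text{so}\qquad Ps\le\frac{1+\eta}2+\frac{64}M.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Second variations.}
Fix $\zeta\in\R$. Given $(\xi,t)\in\R^d\times\R$, keep $\ell$ fixed, translate $x_\pm$ by $\xi$, and replace $\lambda$ by $\lambda+t$ and $\Theta$ by $\Theta(1+\zeta t)$. Then $x$ becomes $x+\xi+t\ell e$. The second derivative of $(x,\kappa)\mapsto\kappa\psi(x/\kappa)$ in the direction $(\dot x,\dot\kappa)$ is the quadratic form $\kappa^{-1}D^2\psi(x/\kappa)$ evaluated at $\dot x-\dot\kappa x/\kappa$. Maximality therefore gives, for all $(\xi,t)$,
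\begin{equation}\label{second}
\la\overline{D^2\varphi}\,\xi,\xi\ra+2t\,w\cdot\xi+Jt^2\le\la Q(\xi+tv),\xi+tv\ra,
\end{equation}
where
\begin{gather*}
Q=\frac{1+\eps}{1-\Theta}D^2\varphi(X),\qquad v=\ell e+\zeta\Theta X,\\
J=2M\ell^2+E\Big(\frac{H''}H+\frac{2\zeta}3\frac{H'}H-\frac{2\zeta^2}9\Big).
\end{gather*}
One computes $H''=-2+c(2-12\eta^2)$, so $H''+2H/P=c(2-10\eta^2)$. By \eqref{first} and $3\Theta S=E$,
\[ \Gamma:=J-w\cdot v=E\Big[\frac{c(2-10\eta^2)}H+\frac\zeta3\Big(\frac{2H'}H-s\Big)-\frac{2\zeta^2}9\Big]. \]
If $\eta\le2/5$, choose $\zeta=0$. Since $P\ge1/5$, we get $\Gamma\ge10^{-6}E/P^2$. If $\eta>2/5$, then $H'/H=\eta/P-4c\eta/(1+c\eta^2)$ and \eqref{sbound} give
\[ P\Big(\frac{2H'}H-s\Big)\ge\frac{3\eta-1}2-2c-\frac{64}M\ge\frac1{15}. \]
Choosing $\zeta=1/(20P)$, we get $P^2\Gamma/E\ge-2c+\frac1{900}-\frac1{1800}\ge10^{-6}$ again. In both cases $J\le2M\ell^2+E/P^2$, because $H''<0$ and $H'/H\le1/P$.

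Now apply \eqref{second} with $t=0$, with $(\xi,t)=(0,1)$, and with $(\xi,t)=(v,-1)$:
\[ \overline{D^2\varphi}\le Q,\qquad\la Qv,v\ra\ge J,\qquad0\le\la\overline{D^2\varphi}\,v,v\ra\le J-2\Gamma. \]
In particular $J>0$ and $v\ne0$. Setting $\beta:=E/(M\ell^2P^2)$, we can use Lemma \ref{gain} with
\begin{equation}\label{gammalow}
\gamma=\frac{2\Gamma}J\ge\frac{2\cdot10^{-6}\beta}{2+\beta}\ge6\cdot10^{-7}\min\{1,\beta\}.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Conclusion.}
Let $R=1+|x|$. By \eqref{Tr}, $M\ell\le|w|\le2R+\ell$, so $\ell/R\le3/M$. From \eqref{logV} we get $\log(V(x_\pm)/V(X))\le2A_1(\ell/R+\Theta)$. Lemma \ref{gain} and \eqref{Wbar} then give
\begin{equation}\label{gammaup}
\gamma\le4A_1d\,(\ell/R+\Theta)+O(\eps).
\end{equation}
Since $\beta\ge\chi/P\ge4\chi$, we have $\Theta=\frac2M(4\chi)^3\le\frac2M\min\{1,\beta\}$ and
\begin{equation}\label{Sbeta}
S=\frac E{3\Theta}=\frac{M^2\ell^2H}{384\chi^2}\ge\frac{M^2\ell^2}{96\beta^2}.
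\end{equation}
On the other hand, $S=(1+\eps)\varphi^*(T(X))-\eps\varphi^*(z_0)\le8R^2$ by \eqref{star}. Hence $\ell/R\le28\beta/M$, and altogether $\ell/R+\Theta\le\frac{30}M\min\{1,\beta\}$. Since $120A_1d/M=1.2\cdot10^{-7}$, comparing \eqref{gammalow} with \eqref{gammaup} shows that $\beta=O(\eps)$.

But $T$ is bounded, so $S=O(1+|X|)=O(1/\eps)$. As $\ell$ stays away from $0$, \eqref{Sbeta} gives $\beta\gtrsim\sqrt\eps$. This is a contradiction for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $A_1\le3qA$, Theorems \ref{quad} and \ref{lin} give $\Lip T\le10^{10}q^{3/2}d\min\{A,d\}$ under \eqref{norm}. By Section \ref{reg}, this proves \eqref{bound}.

For (a), suppose that $\widetilde T_\#\mu=\nu$ and $|\widetilde T(x)|\le K(1+|x|)$. For $R\ge2K$,
\[ \nu(\{|y|\ge R\})\le\mu(\{|x|\ge R/(2K)\})\lesssim R^{-d(q-1)}. \]
For $R\le2K$ the same bound holds because $\nu$ is finite.

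For (b), let $h(s)=s^{d-1}(1+s)^{-dq}$, $s_0=\frac{q+1}{q-1}$ and $I=\int_{s_0}^\infty h$. For $s\ge s_0$ we have $sh'/h\le-1-d(q-1)/2$. Hence
\[ I\le\frac{2s_0h(s_0)}{d(q-1)},\qquad\int_0^{s_0}h\ge\frac{s_0h(s_0)}d>\frac Id. \]
Define $\delta$ by $I(1/d-\log\delta)=\int_0^\infty h$, so that $\log\delta<-1$. Take $W(y)=I^{-1/d}\max\{\delta,|y|\}$ in $B_1$ and $W=\infty$ outside. Then $\nu$ has the same mass as $\mu$. This mass is at most $\omega_dq/(q-1)$, so \eqref{tail} holds with $B=q/(q-1)$. The monotone transport is radial, $T(x)=t(|x|)x/|x|$, and near $s_0$ it is given by $-I\log t(s)=\int_s^\infty h$. Thus
\[ t'(s_0)=\exp(-1)\,\frac{h(s_0)}I\ge\frac{d(q-1)}{6s_0}, \]
as claimed.\qed

\begin{rem}
We can now say how much of \eqref{H2} is needed in the presence of \eqref{H1}. Since \eqref{H1} gives $W\gtrsim|y|^p$ at infinity, \eqref{tail} holds.

If $q\le2$, then \eqref{H1} gives $0<V(x+h)\le V(x)+\nabla V(x)\cdot h+C|h|^q$. Optimizing in $h$ shows that $V^{1/q}$ is Lipschitz, so \eqref{H2} can be dropped entirely.

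If $q>2$, Taylor's formula gives $V\lesssim\la\cdot\ra^q$ and then, with $|h|=\la x\ra$, $|\nabla V|\lesssim\la\cdot\ra^{q-1}$. So it is enough to keep $V\gtrsim\la\cdot\ra^q$. This last condition cannot simply be omitted. Let $\phi$ be smooth, equal to $|x|^2$ near $0$, positive away from $0$, and equal to $1$ outside $B_{1/4}$. Put
\[ V(x)=1+\la x\ra^q\prod_{k\ge1}\phi(4^{-k}x-e_1). \]
Then $|D^2V|\lesssim\la\cdot\ra^{q-2}$, and $V^{-d}$ is integrable because the $k$-th well has mass $O(2^{-kd(q-2)})$. Let $W$ be the appropriate multiple of $\la\cdot\ra^p$, so that \eqref{H1} holds. Since $T$ is a homeomorphism of $\R^d$, we have $\det DT(4^ke_1)=W(T(4^ke_1))^d\to\infty$.
\end{rem}

\subsection{Proof of Theorem \ref{twosided}}
We combine Lemma \ref{growth} with Caffarelli's interior theory after rescaling. Let $\alpha=\frac{q-1}{p-1}$. The map $T$ is a $C^1$ diffeomorphism of $\R^d$, and $T^{-1}=\nabla\varphi^*$ is the monotone transport from $\nu$ to $\mu$. After multiplying $V$ and $W$ by a small constant, Lemma \ref{growth} applies to both maps with $r=\la\cdot\ra$. It gives $\la T(x)\ra\sim\la x\ra^\alpha$. Since $\alpha p-q=\alpha-1$, \eqref{MA} becomes
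\[ \det D^2\varphi\sim\la\cdot\ra^{d(\alpha-1)}. \]
It therefore suffices to prove $|D^2\varphi|\lesssim\la\cdot\ra^{\alpha-1}$. Note also that $\varphi^*\lesssim\la\cdot\ra^{1+1/\alpha}$, so $\varphi(x)\ge c|x|^{1+\alpha}-C$ for some $c,C>0$.

Suppose that $\la x_k\ra^{1-\alpha}|D^2\varphi(x_k)|\to\infty$. Then $R_k=|x_k|\to\infty$. The functions
\[ \varphi_k=R_k^{-1-\alpha}\varphi(R_k\,\cdot),\qquad V_k=R_k^{-q}V(R_k\,\cdot),\qquad W_k=R_k^{-\alpha p}W(R_k^\alpha\,\cdot) \]
satisfy \eqref{MA}. On each compact subset of $\R^d\setminus\{0\}$, uniformly for large $k$, we have $|\nabla\varphi_k|\sim1$, and $\log V_k$, $\log W_k$ are bounded and Lipschitz. The gradients $\nabla\varphi_k$ are also uniformly bounded near $0$. Along a subsequence, $\xi_k=x_k/R_k$ and $\nabla\varphi_k(\xi_k)$ converge, and $\varphi_k$ converges locally uniformly to a convex function $\varphi_\infty\ge c|x|^{1+\alpha}$. Locally in $\R^d\setminus\{0\}$, the Monge--Amp\`ere measure of $\varphi_\infty$ has a density between positive constants.

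The set where $\varphi_\infty$ agrees with a supporting affine function is convex, and it is compact by superlinearity. If it is not a point, it has an extreme point other than $0$. This is impossible by the localization theorem \cite{Caf90a}: a nontrivial contact set has no extreme point in an open region where the Monge--Amp\`ere density lies between positive constants. Hence $\varphi_\infty$ is strictly convex.

It follows that, for some $h>0$ and all large $k$, the section
\[ \{x:\varphi_k(x)<\varphi_k(\xi_k)+\nabla\varphi_k(\xi_k)\cdot(x-\xi_k)+h\} \]
lies in $B_{1/2}(\xi_k)$. By the gradient bound, it contains a ball of fixed radius centered at $\xi_k$. The interior $C^{1,\beta}$ estimate for densities between positive constants \cite{Caf91} now bounds $\nabla\varphi_k$ uniformly in $C^{0,\beta}$ on the section of height $h/2$, for some $\beta>0$. The same then holds for $W_k(\nabla\varphi_k)/V_k$. The interior $C^{2,\beta}$ estimate for positive H\"older densities \cite{Caf90b} (see \cite[Chapter 4]{Fig} for both estimates) bounds $|D^2\varphi_k(\xi_k)|=R_k^{1-\alpha}|D^2\varphi(x_k)|$. This contradicts the choice of $x_k$.\qed

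\end{document}
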